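\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Sl}{S^{\mathrm{long}}}
\newcommand{\Ss}{S^{\mathrm{short}}}

\title{Homozygosity islands in an arbitrary pedigree:\\ testing for selection without a demographic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
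An island of homozygosity is often read as a trace of natural selection, but the unknown history of the population is always a competing explanation. In this paper we prove that Mendel's laws limit what any history can produce. For every pedigree, every sample and every crossover process, the largest score $S$ of a scan for identity by descent satisfies $\P(S>(2k-1)x)\le \P(S>x)^k$. Comparing each chromosome with the others then gives a genome-wide test of neutrality whose level is guaranteed, in finite samples, under all demographic histories at once. With many comparable chromosomes, its threshold is at most three times the one available when the pedigree is known, and no comparison of chromosome maxima achieves a factor below two. We extend the inequality to scores read directly from phased sequences. We also show that joint probabilities of sequence identity are dominated by Gaussian moments. This bounds the height of neutral islands by pairwise kinship alone, whatever the local recombination rate. For haplotype homozygosity the resulting tail exponent is optimal up to a factor of four.
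\end{abstract}

\section{Introduction}

A run of homozygosity (ROH) is a stretch of the genome on which the two chromosomes of an individual agree, usually because both were copied from a recent common ancestor. At some places, called ROH islands, a large part of a population carries such runs \citep{pemberton2012,ceballos2018}. A beneficial mutation that spreads quickly drags its neighbourhood along and creates an island. Islands, and the frequent long haplotypes behind them, are therefore used to search for positive selection \citep{sabeti2002,albrechtsen2010,garud2015}.

\citet{prates2021} treat the identification of islands as a change-point problem and prove that the boundaries can be recovered as the number of sampled individuals grows. They note that the origin of the islands remains unsettled. Sampling more individuals does not settle it. All the individuals share one realization of the past, and bottlenecks, subdivision, inbreeding or a locally low recombination rate create islands even in a complete census. The question we address is how high an island can be without selection when the history of the population is unknown.

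\subsection{Genome scans and demography}

The classical idea is that demography acts on the whole genome while selection acts on particular loci \citep{cavalli1966}. The test that \citet{lewontin1973} built on this idea was soon found to depend on the structure of the population \citep{robertson1975}.

Current scans mostly proceed in one of three ways. The first is to report the most extreme windows. This gives no significance level, since a neutral genome also has most extreme windows \citep{teshima2006,akey2009}. The second is to fit a demographic model and calibrate the scan under it \citep{rafajlovic2014,garud2015}. The third is to approximate the scan by a tractable process, as \citet{temple2025} do to obtain approximate family-wise error control for identity by descent (IBD) rates. The last two depend on the accuracy of a model far in the tail of the distribution.

A demographic history affects neutral variation only through the pedigree that it produces. When the pedigree is known, the null distribution can be simulated by gene dropping \citep{maccluer1986}. Conditioning on an unknown pedigree has been advocated by \citet{wakeley2012} and \citet{ralph2019}, and \citet{alberti2025} derive the conditional coalescent for exchangeable population models. We adopt this point of view and put no model on the pedigree.

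\subsection{Contribution and related works}

We prove that the far tail of a neutral scan is controlled by its moderate tail, which the data do show. If $S$ is the largest IBD score over any family of windows, then for every pedigree
\begin{equation}\label{main}
\P\bigl(S>(2k-1)x\bigr)\;\le\;\P(S>x)^k,\qquad x>0,\quad k=1,2,\dots
\end{equation}
The score can be, for instance, the number of copies of the most frequent haplotype. This turns the outlier approach into a test. With 22 chromosomes cut into at most 100 comparable segments, a score more than five times the highest score on the other chromosomes is significant at the genome-wide level $0.05$. No estimate of population size, structure or kinship is needed. On every pedigree, the threshold is with high probability at most a constant times the exact critical value for that pedigree (Theorem~\ref{thm:test}).

Theorem~\ref{thm:seq} gives a version of \eqref{main} that does not require IBD to be observed. Theorems~\ref{thm:gauss} and~\ref{thm:mapfree} deal with low recombination. They bound ROH frequency and haplotype homozygosity with no assumption on recombination in the tested region. To our knowledge, these are the first genome-wide tests of this kind with a level proved for all pedigrees.

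The closest mathematical work is the universal tightness theorem of \citet{hutchcroft2021} for the largest cluster in Bernoulli percolation. We take from it the idea of cutting a tree into edge-disjoint pieces and applying a disjoint-occurrence inequality. Here the independent variables are whole meioses, which lets us treat the maximum over arbitrarily linked windows without a union bound. Reimer's inequality was applied to coalescing random walks by \citet{vdbk2002} and \citet{greven2016}. Our Gaussian bound has the form of the inequality of \citet{newman1975} for ferromagnets, and its pairing argument is related to the use of annihilating walks in the voter model \citep{rath2017}.

\section{Homozygosity Scans}

\subsection{Definition of the model}

Write $r:s$ for $\{r,\dots,s\}$. The genome consists of the sites $1:m$, divided into $G$ chromosomes. A \emph{window} is an interval of sites within one chromosome. Each individual has two copies of the genome, which we call haplotypes.

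A \emph{pedigree} is a finite set of individuals, ordered from oldest to youngest, with set of haplotypes $V$. Each $v\in V$ is either a founder or the product of a meiosis between the two haplotypes $v^0,v^1$ of an older individual. The depth of the pedigree is arbitrary, and overlapping generations and selfing are allowed. The sample consists of any $n$ individuals. Their haplotypes are $(a_i,b_i)$, $i\in 1:n$, and $A$ denotes the set of these $2n$ haplotypes.

The meiosis producing $v$ is described by $\xi_v\in\{0,1\}^m$: site $j$ of $v$ is copied from $v^{\xi_v(j)}$. Our null hypothesis is the following.

\begin{assumption}[Neutrality]\label{ass:neutral}
Given the pedigree and the sample:
\begin{enumerate}
\item[(N1)] The vectors $\xi_v$ are independent. The restrictions of $\xi_v$ to different chromosomes are independent, and $\P(\xi_v(j)=0)=1/2$ for all $j$.
\item[(N2)] Site $j$ of a non-founder $v$ mutates with probability $1-e^{-u_j}$, where $u_j>0$, independently over $(v,j)$ and of $\xi=(\xi_v)$. At each site the founders carry distinct alleles, and each mutation creates a new allele.
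\end{enumerate}
\end{assumption}

The dependence within a chromosome is unrestricted, so interference and hotspots are allowed. All probabilities below are conditional on the pedigree and the sample. A test that has level $\alpha$ for every pedigree also has level $\alpha$ when the pedigree is generated by any neutral demographic model.

For a set of sites $D$, let $u(D)=\sum_{j\in D}u_j$, and let $\Pi(D)$ be the partition of $A$ into classes of haplotypes with the same sequence on $D$. The \emph{ROH frequency} and the \emph{haplotype homozygosity} of a window $I$ are
\[
F(I)=\frac1n\,\#\{i\colon a_i,b_i\text{ lie in one class of }\Pi(I)\},
\qquad
H(I)=\sum_{C\in\Pi(I)}\Bigl(\frac{|C|}{2n}\Bigr)^2 .
\]
The second is the ROH frequency expected from a random union of the sampled haplotypes.

A \emph{forest} is a set of edges containing, for each non-founder $v$, at most one of the two edges $vv^0,vv^1$. We call that edge the edge of $v$. There are no cycles, because the youngest vertex of a cycle would have two edges of its own. A forest $\cE$ partitions any $U\subseteq A$ into connected classes. We denote this partition by $\pi(\cE,U)$ and put $\pi(\cE)=\pi(\cE,A)$.

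The \emph{IBD partition} $\Pi^\circ(I)$ is given by the forest that joins $v$ to $v^e$ when $\xi_v\equiv e$ on $I$. Its classes consist of haplotypes that received $I$ from a common ancestor without recombination. For $I=\{j\}$ this forest is the genealogy at site $j$, denoted by $\cF_j$.

\subsection{Scores and tests}

\begin{definition}
A \emph{score} is a real function $T$ on collections of disjoint nonempty subsets of $A$, with $T(\emptyset)=0$, such that:
\begin{enumerate}
\item[(T1)] $T(\pi)\le T(\pi')$ if every class of $\pi$ is contained in a class of $\pi'$.
\item[(T2)] $T(\pi\cup\pi')\le T(\pi)+T(\pi')$ if the classes of $\pi$ are disjoint from those of $\pi'$.
\item[(T3)] $T(\{C\})=|C|$, and deleting one element of a class lowers $T$ by at most one.
\end{enumerate}
\end{definition}

\begin{example}
The functions $T_\infty(\pi)=\max_{C\in\pi}|C|$ and $T_2(\pi)=(\sum_{C\in\pi}|C|^2)^{1/2}$ are scores, and $T_2(\Pi(I))=2n\sqrt{H(I)}$. The largest value of $T_2$ obtainable by merging at most two classes is also a score. It corresponds to the statistic H12 of \citet{garud2015}.
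\end{example}

\begin{example}\label{ex:roh}
Let $N(\pi)$ count the individuals whose two haplotypes lie in one class. Then $\max\{N,T_\infty\}$ is a score. On $\Pi^\circ(I)$ it is at least the number of individuals who are homozygous by descent throughout $I$.
\end{example}

\begin{definition}
Fix a score $T$ and a family of windows, and let $S_g$ be the maximum of $T(\Pi^\circ(I))$ over the windows on chromosome $g$. The \emph{comparison test of order $k$} declares chromosome $g$ significant if
\begin{equation}\label{test}
S_g\;>\;(2k-1)\max_{h\ne g}S_h .
\end{equation}
\end{definition}

\section{Computation of Scores and Kinship}

For biallelic markers, the positional Burrows--Wheeler transform \citep{durbin2014} yields the classes of one window ending at each site in total time $O(nm)$. The scores in the examples then take time $O(n)$ per window.

Some of our bounds use a kinship matrix. For $\gamma>0$, keep each edge of $\cF_j$ independently with probability $e^{-\gamma}$, and let $\Pi_j^\gamma$ be the resulting partition. By (N1) its law does not depend on $j$. Define
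\[
K_\gamma(a,b)=\P(a,b\text{ are connected after this thinning}),\qquad
\kappa_\gamma=\frac1{(2n)^2}\sum_{a,b\in A}K_\gamma(a,b).
\]
This is the usual kinship coefficient, discounted by $e^{-\gamma}$ per meiosis. The matrix $K_\gamma=(K_\gamma(a,b))_{a,b\in A}$ is positive semidefinite, being an average of positive semidefinite block matrices.

For a known pedigree it can be computed in time $O(|V|^2)$. We have $K_\gamma(a,a)=1$. If $a\neq b$ and $a$ is not older than $b$, then $K_\gamma(a,b)$ is zero when $a$ is a founder, and is $\frac12e^{-\gamma}[K_\gamma(a^0,b)+K_\gamma(a^1,b)]$ otherwise. None of the tests below requires this computation.

\section{Validity of the Comparison Tests}

We begin with the basic inequality. All proofs are in Appendix~\ref{app}.

\begin{theorem}\label{thm:power}
Under Assumption~\ref{ass:neutral}, let $T$ be a score and let $S=\max_I T(\Pi^\circ(I))$, where $I$ ranges over any fixed nonempty family of windows. Then \eqref{main} holds for every pedigree and every sample.
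\end{theorem}

To calibrate one chromosome by the others, the scans must be comparable.

\begin{assumption}\label{ass:seg}
There are $G\ge2$ chromosomes. The windows are grouped into $R$ segments, each within a chromosome, with at least one segment on each chromosome. The maximum score has the same law on all segments.
\end{assumption}

This holds for every pedigree if crossovers follow Haldane's Poisson model with a common genetic map and the windows have the same layout, in genetic distance, on each segment. Longer chromosomes simply carry more segments.

Let $c_\alpha$ be the smallest $c$ such that $\P(\max_gS_g>c)\le\alpha$ under neutrality. It is the exact genome-wide critical value, and computing it requires the pedigree.

\begin{theorem}\label{thm:test}
Under Assumptions~\ref{ass:neutral} and~\ref{ass:seg}, for every pedigree, sample and score:
\begin{enumerate}
\item[(a)] The comparison test of order $k$ declares some chromosome significant with probability at most $R\big/\binom{G+k-1}{k}$.
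\item[(b)] For each $g$ and $\alpha\in(0,1)$, the threshold in \eqref{test} is at most $(2k-1)c_\alpha$ with probability at least $1-\alpha$. This remains true if chromosome $g$ is not neutral.
\end{enumerate}
\end{theorem}

For $G=22$ and $k=3$ the level is at most $R/2024$. For $R=G$ and $k=2$ it is at most $2/(G+1)$. Thus, with at least $2/\alpha$ comparable chromosomes, not knowing the pedigree raises the threshold by a factor of at most three. The next example shows that some loss is unavoidable.

\begin{example}\label{ex:lines}
Take two individuals with kinship coefficient $p$, and derive a line from each by $t$ generations of selfing. Sample $n$ offspring of a cross between the two lines. As $t\to\infty$, each line becomes fixed at a given site for one of the two haplotypes of its base individual. In the limit, the IBD partition at that site is $\{A\}$ with probability $p$, and is $\{\{a_1,\dots,a_n\},\{b_1,\dots,b_n\}\}$ otherwise.

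In particular, $N$ equals $n$ with probability $p$ and $0$ otherwise. A neutral population can therefore show a single island of full height against an empty background. The ROH count alone does not satisfy \eqref{main}, which is why Example~\ref{ex:roh} includes the sharing between individuals.
\end{example}

\begin{proposition}\label{prop:two}
Let $T=T_\infty$, with one single-site window on each of $G\ge2$ chromosomes, and fix $n$. Consider any rule that declares $g$ significant when $S_g>\psi((S_h)_{h\ne g})$, for some function $\psi$. If it has level at most $\alpha\in(0,1/4]$ on every pedigree, then there are pedigrees on which its threshold is at least $2c_\alpha$ with probability arbitrarily close to one.
\end{proposition}

So far the data are IBD partitions. These are not directly observed, because a crossover between identical sequences leaves no trace. Moreover, the observed partition $\Pi(I)$ depends on a different genealogy at each site, so the proof of Theorem~\ref{thm:power} does not apply to it. We overcome this by calibrating long windows with shorter ones. The first step reduces many genealogies to one.

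\begin{lemma}\label{lem:jensen}
Under Assumption~\ref{ass:neutral}, let $D$ be a set of sites with $u(D)\ge\gamma$, possibly depending on $\xi$. Fix finitely many pairs of elements of $A$, and say that a partition \emph{joins} them if each pair lies within a class. Then
\[
\P\bigl(\Pi(D)\text{ joins the pairs}\mid\xi\bigr)\;\le\;
\sum_{j\in D}\frac{u_j}{u(D)}\,\P\bigl(\Pi_j^\gamma\text{ joins the pairs}\mid\xi\bigr).
\]
\end{lemma}

\begin{assumption}\label{ass:hald}
There are $G\ge2$ chromosomes and $R$ segments, at least one on each chromosome, each made of $(W+1)L$ consecutive sites. On the segments $u_j=u$. In each meiosis, switches of $\xi_v$ between adjacent sites of a segment have probability $1-e^{-r}$ and are independent of each other and of the value at its first site. The positive integers $\ell$ and $L$ satisfy $Lu\ge2\ell(u+r)$.
\end{assumption}

Numbering the sites of a segment from one, define
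\[
\Sl=\max_{w\in1:W}T_2\bigl(\Pi(((w-1)L+1):wL)\bigr),\qquad
\Ss=\max_{j\in1:WL}T_2\bigl(\Pi(j:(j+\ell-1))\bigr).
\]
Both are functions of the sampled sequences. Let $\Sl_g$ and $\Ss_g$ be their maxima over the segments of chromosome $g$.

\begin{theorem}\label{thm:seq}
Under Assumptions~\ref{ass:neutral} and~\ref{ass:hald}, for every pedigree and sample, every $x>0$ and every integer $k\ge1$,
\begin{equation}\label{seq}
\P\bigl(\Sl>3(2k-1)x\bigr)\;\le\;73\,\P(\Ss>x)^k .
\end{equation}
Consequently, the test that declares $g$ significant when $\Sl_g>3(2k-1)\max_{h\ne g}\Ss_h$ has genome-wide level at most $73R\big/\binom{G+k-1}{k}$.
\end{theorem}

The constants do not depend on the sample size, the number of windows or the pedigree.

\section{Kinship Methods to Bound the Height of an Island}

The comparison tests need a genetic map, so an unnoticed recombination coldspot could still make them reject. The bounds of this section hold for any recombination in the tested window, including none.

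Let $Z=(Z_a)_{a\in A}$ be a centred Gaussian vector with covariance $K_\gamma$, and let $M$ be the permutation matrix that exchanges each $a_i$ with $b_i$. Put
\[
f=\frac1n\sum_{i=1}^nK_\gamma(a_i,b_i),\qquad
\sigma^2=\frac{\operatorname{tr}[(MK_\gamma)^2]}{(2n)^2},\qquad
\lambda=\frac{\lambda_{\max}(K_\gamma)}{2n}.
\]

\begin{theorem}\label{thm:gauss}
Under Assumption~\ref{ass:neutral}, let $I$ be a window with $u(I)\ge\gamma$. For all $c_1,\dots,c_{2k}\in A$, not necessarily distinct,
\begin{equation}\label{wick}
\P\bigl(c_{2i-1}\text{ and }c_{2i}\text{ agree on }I\text{ for all }i\in1:k\bigr)\;\le\;\E[Z_{c_1}\cdots Z_{c_{2k}}].
\end{equation}
Consequently,
\begin{align}
\P\bigl(H(I)\ge t\kappa_\gamma\bigr)&\le (te^{1-t})^{1/2},&&t\ge1,\label{Htail}\\
\P\bigl(F(I)\ge f+2\sigma\sqrt t+2\lambda t\bigr)&\le e^{-t},&&t>0.\label{Ftail}
\end{align}
The same inequalities hold with $\Pi_j^\gamma$ in place of $\Pi(I)$.
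\end{theorem}

For $W$ windows, \eqref{Ftail} with $t=\log(W/\alpha)$ is a simultaneous bound on the ROH frequencies. It therefore also covers those windows that fall inside a block selected from the data, for instance by the method of \citet{prates2021}.

By \eqref{Htail}, the largest homozygosity is at most $(2+o(1))\kappa_\gamma\log W$ with probability tending to one as $W\to\infty$, uniformly over pedigrees. The exponent $1/2$ behind this bound is optimal up to a factor of four.

\begin{proposition}\label{prop:sharp}
For every $t\ge1$, the supremum of $\P(H(I)\ge t\kappa_\gamma)$ over the models covered by Theorem~\ref{thm:gauss} is at least $e^{-2t}$.
\end{proposition}

The unknown pedigree enters \eqref{Htail} through a single number, which can be bounded from the data. Call $J$ a \emph{control window} if
\[
e^{-u(J)}\,\P(\xi_v\equiv b\text{ on }J)\;\ge\;\tfrac12e^{-\gamma}
\qquad\text{for all non-founders }v\text{ and }b\in\{0,1\}.
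\]
In Haldane's model it suffices that $u(J)$ plus the genetic length of $J$ be at most $\gamma$. Only an upper bound on the recombination in $J$ is needed.

\begin{theorem}\label{thm:mapfree}
Under Assumption~\ref{ass:neutral}, let $I_1,\dots,I_W$ be windows with $u(I_w)\ge\gamma$, and let $\widehat H$ be the average of $H(J)$ over any fixed nonempty family of control windows. For every pedigree and sample, $t\ge1$ and $\varepsilon\in(0,1)$,
\[
\P\Bigl(\max_wH(I_w)\ge t\widehat H/\varepsilon\Bigr)\;\le\;W(te^{1-t})^{1/2}+8\sqrt\varepsilon .
\]
If each of the $G$ chromosomes carries the same number of control windows, the last term can be replaced by $\exp\{-G(1-\varepsilon)^2/6\}$.
\end{theorem}

The first bound allows the test and control windows to be linked in any way. It gives a test of any prescribed level from a single chromosome.

\section{ROH islands produced by a selective sweep}

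We now show that the comparison test detects sufficiently fast sweeps. Suppose that selection acts only on a site $j$ of chromosome $1$, contained in a scanned window $I$. Selection changes the joint law of the pedigree and of $\cF_j$. Given these, the remaining randomness is Mendelian, which leads to the following hypotheses.

\begin{proposition}\label{prop:sweep}
Condition on the pedigree, the sample and $\cF_j$, and suppose that:
\begin{enumerate}
\item[(a)] Chromosomes $2,\dots,G$ satisfy (N1) and carry $W$ scanned windows in total. Every meiosis copies each of these windows entirely from $v^0$ with probability $e^{-\gamma}/2$, and likewise from $v^1$.
\item[(b)] Each $\xi_v$ is constant on $I$ with probability at least $e^{-\gamma}$.
\item[(c)] A fraction at least $\varphi$ of $A$ descends in $\cF_j$ from one haplotype, each member through at most $\tau$ meioses.
\end{enumerate}
Let $\kappa_\gamma$ be the neutral mean kinship of this pedigree. If
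\[
\varphi^2\;>\;8(2k-1)^2\kappa_\gamma\log(2W/\alpha),
\]
then the comparison test of order $k$ with score $T_\infty$ declares chromosome $1$ significant with probability at least $1-\alpha-2\gamma\tau$.
\end{proposition}

The usual approximations, which are not part of the proposition, indicate what this requires. In a randomly mating population of size $N_e$ one has $\kappa_\gamma\approx1/(2n)+1/(4N_e\gamma)$, and a sweep with advantage $s$ lasts of the order of $\tau=\log(N_es)/s$ generations. Take $\gamma$ to be a small multiple of $1/\tau$ and fix $\varphi$. The condition then asks that $n$ and $N_es/\log(N_es)$ exceed a constant times $\log W$.

\section{Discussion}

We have shown that a large enough outlier in a homozygosity scan cannot be explained by any demographic history, and we have quantified how large it must be. Conditioning on the pedigree is essential. A rare bottleneck can give the scan a very heavy tail when one averages over histories. However, the bottleneck either happened to all the chromosomes or to none, and the randomness left after conditioning consists of independent meioses.

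The null hypothesis is neutrality of all the scanned chromosomes, so a rejection does not by itself identify the kind of selection. We also assumed correctly phased data without genotyping errors or recurrent mutation, together with the stated information on mutation and recombination rates. The bounds hold in the worst case and will be conservative for many populations, especially Theorem~\ref{thm:seq}. We have not evaluated them on data.

Some constants remain to be determined. The factor lost by not knowing the pedigree lies between $2$ and $3$ when there are many comparable chromosomes, and the best universal exponent in \eqref{Htail} lies between $1/2$ and $2$. It would also be useful to treat unphased genotypes, and control chromosomes that are themselves under background selection.

\appendix
\section{Proofs of Theoretical Results}\label{app}

We use the van den Berg--Kesten--Reimer (BKR) inequality \citep{vdbk1985,reimer2000}. Let $\omega=(\omega_v)$ be finitely many independent variables with finite ranges. Events $E_1,\dots,E_k$ \emph{occur disjointly} at $\omega$ if there are pairwise disjoint index sets $V_1,\dots,V_k$ such that every configuration that agrees with $\omega$ on $V_i$ belongs to $E_i$. The inequality states that this has probability at most $\prod_i\P(E_i)$. The case $k=2$ is Reimer's theorem. The general case follows by induction, since the values on $V_1\cup\dots\cup V_{k-1}$ guarantee that $E_1,\dots,E_{k-1}$ occur disjointly.

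We first prove two lemmas on forests.

\begin{lemma}\label{lem:split}
Let $T$ be a score, $x\ge1$, and let $\cE$ be a forest with $T(\pi(\cE))>(2k-1)x$. Then $\cE$ contains pairwise disjoint edge sets $\cE_1,\dots,\cE_k$ with $T(\pi(\cE_i))>x$ for all $i$.
\end{lemma}

\begin{proof}
We claim that for any forest $\cE$ and any $U\subseteq A$ with $T(\pi(\cE,U))>x$, there are $\cE'\subseteq\cE$ and $U'\subseteq U$ such that
\begin{equation}\label{step}
T(\pi(\cE',U'))>x,\qquad T\bigl(\pi(\cE\setminus\cE',U\setminus U')\bigr)\ge T(\pi(\cE,U))-2x .
\end{equation}

Suppose first that all classes of $\pi(\cE,U)$ have size at most $x$. Collect classes one at a time until their score exceeds $x$. By (T2) and (T3) it is then at most $2x$. Let $U'$ be their union, and let $\cE'$ consist of the edges of the trees that contain them. The other classes are unchanged, so (T2) gives \eqref{step}.

Suppose now that some class has more than $x$ elements. Root its tree at the oldest vertex. Moving down from the root, we find a vertex $w$ whose subtree contains more than $x$ points of $U$, while the subtree of each child of $w$ contains at most $x$. Divide the subtree of $w$ into pieces. One piece is the vertex $w$ alone. Each other piece is the subtree of a child, together with the edge from that child to $w$. Since $x\ge1$, every piece has at most $x$ points of $U$. Collect pieces until they contain more than $x$ points of $U$. Let $U'$ be these points and $\cE'$ the edges of the collected pieces. Then $x<|U'|\le2x$, and $\cE'$ connects all of $U'$ through $w$.

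An edge of $\cE'$ cuts off only vertices of a collected child subtree, and all points of $U$ in that subtree belong to $U'$. Hence no path between points of $U\setminus U'$ uses $\cE'$. The remaining partition is therefore obtained from $\pi(\cE,U)$ by deleting the elements of $U'$, and (T3) gives \eqref{step}.

Start from $U=A$ and apply \eqref{step} repeatedly to what remains. After $i\le k-1$ steps the remaining score exceeds $(2k-1-2i)x\ge x$, so $k$ steps are possible. By (T1), each extracted edge set also has score greater than $x$ on $A$.
\end{proof}

\begin{lemma}\label{lem:power}
Let $(\omega_v)$ be independent variables with finite ranges. Consider a finite nonempty family of random forests, in each of which the edge of $v$, or its absence, is a function of $\omega_v$. Then the maximum $S$ of $T(\pi(\cE))$ over this family satisfies \eqref{main}.
\end{lemma}

\begin{proof}
Since $S\ge1$, we may assume $x\ge1$. If $S>(2k-1)x$, apply Lemma~\ref{lem:split} to a forest that attains the maximum. Let $V_i$ be the set of $v$ whose edge belongs to $\cE_i$. These sets are disjoint, because each $v$ has at most one edge. Any configuration that agrees with $\omega$ on $V_i$ has all the edges of $\cE_i$ in the same forest of the family, so it has $S>x$ by (T1). Thus $k$ copies of the event $\{S>x\}$ occur disjointly, and the BKR inequality applies.
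\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
Apply Lemma~\ref{lem:power} with $\omega_v=\xi_v$ to the forests defining the partitions $\Pi^\circ(I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
Fix a segment, with maximum score $S$, and put $q(x)=\P(S>x)$. Choose one segment on each of the other chromosomes, and let $Y$ be the largest of their maxima. Then $Y$ is independent of $S$ and is the maximum of $G-1$ independent copies of $S$. By Theorem~\ref{thm:power},
\begin{equation}\label{rank}
\P\bigl(S>(2k-1)Y\bigr)\;\le\;\E[q(Y)^k]\;\le\;\binom{G+k-1}{k}^{-1}.
\end{equation}
For the second inequality, take $G+k-1$ independent copies of $S$. The expectation is the probability that $k$ specified copies all strictly exceed the others. These events, for the different choices of $k$ copies, are disjoint and equally likely.

If a chromosome is declared significant, the event in \eqref{rank} occurs for one of its segments. A union bound over the $R$ segments proves (a).

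Part (b) follows from the definition of $c_\alpha$. Indeed, $\max_{h\ne g}S_h$ has its neutral law, and under neutrality it is at most $\max_hS_h$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Choose $d\ge1$ such that $p=2^{-d}$ satisfies $1/2<Gp\le1$. A non-inbred individual has kinship $p$ with its descendant after $d-1$ generations of mating with unrelated founders; for $d=1$ the two individuals coincide. Use this pair in Example~\ref{ex:lines}. As $t\to\infty$, the independent variables $S_g$ take the value $2n$ with limiting probability $p$, and the value $n$ with limiting probability $1-p$. The probability that exactly one equals $2n$ and all others equal $n$ tends to
\[
Gp(1-p)^{G-1}\;\ge\;Gp\,e^{-(G-1)p/(1-p)}\;\ge\;Gp\,e^{-Gp}\;>\;1/4 .
\]
A rule of level at most $1/4$ must therefore have $\psi(n,\dots,n)\ge2n$.

Now use two unrelated founding individuals in the same example. Then $S_g\le n$ always, and all the $S_g$ equal $n$ with probability tending to one. For large $t$ we have $c_\alpha=n$, and with probability tending to one the threshold is $\psi(n,\dots,n)\ge2c_\alpha$.
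\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:jensen}]
Let $d_j$ be the number of edges in the union of the paths of $\cF_j$ that connect the given pairs, with $d_j=\infty$ if some pair is not connected. By (N2), two haplotypes agree at $j$ exactly when they are connected in $\cF_j$ and no edge of the connecting path carries a mutation at $j$. The left side of the inequality is therefore $\exp(-\sum_{j\in D}u_jd_j)$. By convexity,
\[
\exp\Bigl(-\sum_{j\in D}u_jd_j\Bigr)\le\sum_{j\in D}\frac{u_j}{u(D)}e^{-u(D)d_j}\le\sum_{j\in D}\frac{u_j}{u(D)}e^{-\gamma d_j}.
\]
Finally, $e^{-\gamma d_j}$ is the conditional probability that $\Pi_j^\gamma$ joins the pairs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seq}]
Write $I_w=((w-1)L+1):wL$ and $J_j=j:(j+\ell-1)$. From the forest defining $\Pi^\circ(J_j)$, delete the edge of every $v$ that mutates in $J_j$, and call the resulting partition $\Pi^\bullet_j$. It refines $\Pi(J_j)$, so $S^\bullet=\max_{j\in1:WL}T_2(\Pi_j^\bullet)$ is at most $\Ss$. By Lemma~\ref{lem:power}, with $\omega_v$ consisting of $\xi_v$ and the mutation indicators of $v$, the variable $S^\bullet$ satisfies \eqref{main}. To prove \eqref{seq}, it thus suffices to show that
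\begin{equation}\label{goal}
\P(\Sl>3y)\le73\,\P(S^\bullet>y),\qquad y>0 .
\end{equation}
Put $\gamma=\ell u+(\ell-1)r\le Lu/2$, and define
\[
q_j=\P\bigl(T_2(\Pi_j^\gamma)>y\mid\xi\bigr),\qquad
\Lambda_w=\frac1L\sum_{j\in I_w}q_j,\qquad \Lambda=\sum_{w=1}^W\Lambda_w .
\]
Note that $q_j$ depends only on $\cF_j$.

\emph{Step 1: a bound given all the genealogies.} We show that
\begin{equation}\label{cond}
\P\bigl(T_2(\Pi(I_w))>3y\mid\xi\bigr)\le72\Lambda_w .
\end{equation}
We may assume $\Lambda_w\le1/4$. Let $i\ge0$ be any integer with $9^i\Lambda_w\le1/4$. The set $D=\{j\in I_w\colon q_j\le2\Lambda_w\}$ has at least $L/2$ elements, so $u(D)\ge\gamma$.

Given $\xi$, apply Lemma~\ref{lem:power} to the variables that thin $\cF_j$. It gives $\P(T_2(\Pi_j^\gamma)>(2h-1)y\mid\xi)\le q_j^h$ for $h\ge1$. Since $2h+1\le3^h$, for $j\in D$ we obtain
\[
\E\bigl[T_2(\Pi_j^\gamma)^{2i}\mid\xi\bigr]\le y^{2i}\sum_{h\ge0}(2h+1)^{2i}q_j^h\le y^{2i}\sum_{h\ge0}(9^iq_j)^h\le2y^{2i}.
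\]
Now $T_2(\pi)^{2i}$ counts the lists of $i$ ordered pairs that $\pi$ joins. Summing Lemma~\ref{lem:jensen} over all such lists, and using that $\Pi(I_w)$ refines $\Pi(D)$, we get $\E[T_2(\Pi(I_w))^{2i}\mid\xi]\le2y^{2i}$. By Markov's inequality, the left side of \eqref{cond} is at most $2\cdot9^{-i}$. If $\Lambda_w>0$, the largest admissible $i$ has $9^{-i}<36\Lambda_w$. If $\Lambda_w=0$, let $i\to\infty$. This proves \eqref{cond}.

\emph{Step 2: moving along the chromosome.} Let $B_j=\{T_2(\Pi_j^\bullet)>y\}$ and $B=\bigcup_jB_j=\{S^\bullet>y\}$. By \eqref{cond},
\begin{equation}\label{twoterms}
\P(\Sl>3y)\le\E\min\{1,72\Lambda\}\le\P(B)+72\,\E[\Lambda\mathbf 1_{B^c}] .
\end{equation}
Let $\cG_j$ be generated by all $\xi_v(j')$ with $j'\le j$ and all mutation indicators at sites $j'<j$, within the segment. By Assumption~\ref{ass:hald}, given $\cG_j$ the forest defining $\Pi_j^\bullet$ keeps each edge of $\cF_j$ independently with probability $e^{-\gamma}$. Thus $q_j=\P(B_j\mid\cG_j)$. Also $B_j\in\cG_{j+L}$, because $\ell\le L$.

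Let $j_1<\dots<j_W$ be the elements of $1:WL$ in one residue class modulo $L$. The event $E_w$ that none of $B_{j_1},\dots,B_{j_{w-1}}$ occurs belongs to $\cG_{j_w}$ and contains $B^c$. As in the conditional Borel--Cantelli lemma,
\[
\E\Bigl[\mathbf 1_{B^c}\sum_wq_{j_w}\Bigr]\le\sum_w\E[q_{j_w}\mathbf 1_{E_w}]=\sum_w\P(B_{j_w}\cap E_w)\le\P(B).
\]
Averaging over the $L$ residue classes gives $\E[\Lambda\mathbf 1_{B^c}]\le\P(B)$. With \eqref{twoterms}, this proves \eqref{goal} and hence \eqref{seq}.

For the level, repeat \eqref{rank} with $q(x)=\P(\Ss>x)$ and with $Y$ the largest value of $\Ss$ on $G-1$ segments from the other chromosomes, using \eqref{seq} in place of \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
By Lemma~\ref{lem:jensen}, it is enough to prove \eqref{wick} for $\Pi_j^\gamma$. Suppose that this partition joins the given pairs. Among all pairings of the indices $1:2k$ in which paired haplotypes are connected in the thinned forest, choose one that minimizes the total length of the connecting paths.

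These paths are edge-disjoint. Indeed, suppose that two of them share an edge. Each has one end on either side of that edge. Pairing the two ends on one side, and the two ends on the other side, would reduce the total length by at least two.

Let $\omega_v$ record the edge of $v$ in the thinned forest, or its absence. The $k$ connection events of the chosen pairing occur disjointly. By the BKR inequality and a union bound, the probability in \eqref{wick} is at most
\[
\sum_{\text{pairings }\rho\text{ of }1:2k}\ \prod_{\{i,i'\}\in\rho}K_\gamma(c_i,c_{i'}),
\]
which equals $\E[Z_{c_1}\cdots Z_{c_{2k}}]$ by Wick's formula.

Put $\bar Z=(2n)^{-1}\sum_aZ_a$, a centred Gaussian variable with variance $\kappa_\gamma$. Averaging \eqref{wick} over $A^{2k}$ gives
\begin{equation}\label{moments}
\E[H(I)^k]\le\E[\bar Z^{2k}],\qquad k\ge1 .
\end{equation}
Hence $\E e^{sH(I)}\le(1-2s\kappa_\gamma)^{-1/2}$ for $0\le s<1/(2\kappa_\gamma)$. Markov's inequality with $s=(1-1/t)/(2\kappa_\gamma)$ gives \eqref{Htail}.

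Similarly, $\E[F(I)^k]\le\E[Q^k]$ for $Q=n^{-1}\sum_iZ_{a_i}Z_{b_i}=Z^\top MZ/(2n)$. For $0\le s<1/(2\lambda)$ we have $\E e^{s|Q|}<\infty$, since $|Q|\le|Z|^2/(2n)$. Summing the exponential series thus gives $\E e^{sF(I)}\le\E e^{sQ}$.

We finish with the standard estimate for Gaussian quadratic forms \citep{laurent2000}. The eigenvalues $\theta_i$ of $K_\gamma^{1/2}MK_\gamma^{1/2}/(2n)$ satisfy $\sum\theta_i=f$, $\sum\theta_i^2=\sigma^2$ and $|\theta_i|\le\lambda$. Also $\sigma>0$, because $K_\gamma$ has nonnegative entries and unit diagonal. Expanding the logarithm,
\[
\log\E e^{sQ}=-\frac12\sum_i\log(1-2s\theta_i)\le sf+\frac{s^2\sigma^2}{1-2s\lambda}.
\]
Markov's inequality with $s=\sqrt t/(\sigma+2\lambda\sqrt t)$ gives \eqref{Ftail}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Take a selfing line with one individual in each generation $0,\dots,n$, and sample generations $1,\dots,n$. Let $I=\{j\}$ with $u_j=\gamma$. A path between generations $i$ and $i'$ has at least $|i-i'|$ edges, so
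\[
\kappa_\gamma\le n^{-2}\sum_{i,i'}e^{-\gamma|i-i'|}\le(1+2/\gamma)/n .
\]
Fix $\delta>0$ and take $n=\lceil(2+\delta)t/\gamma\rceil$. Then $t\kappa_\gamma\le(2+\gamma)/(2+\delta)$.

Call the ancestral line of $a_n$ in $\cF_j$ the trunk. With probability $e^{-\gamma n}$, none of its $n$ edges carries a mutation. Condition on the trunk and on this event. The meioses off the trunk keep their original law, so any other ancestral line joins the trunk with probability $1/2$ at each step. A line starting in generation $i$ fails to join with probability $2^{-i}$, and it has on average at most two edges off the trunk. The expected number of sampled haplotypes that differ from $a_n$ is thus at most $\sum_{i=1}^n(2^{-i}+2\gamma)\le1+2\gamma n$.

As $\gamma\to0$, it follows that $H(I)\to1$ in conditional probability. Hence $\liminf\P(H(I)\ge t\kappa_\gamma)\ge e^{-(2+\delta)t}$. Now let $\delta\to0$.
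\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mapfree}]
Write $\kappa=\kappa_\gamma$. By \eqref{Htail} and a union bound, it suffices to bound $\P(\widehat H\le\varepsilon\kappa)$.

For a control window $J$, join $v$ to $v^b$ if $\xi_v\equiv b$ on $J$ and $v$ does not mutate in $J$. This has probability $p_{v,b}\ge e^{-\gamma}/2$. Keep that edge with probability $e^{-\gamma}/(2p_{v,b})$, independently of everything else. The resulting partition has the law of $\Pi_j^\gamma$ and refines $\Pi(J)$. Its homozygosity $H'_J$ therefore satisfies $H'_J\le H(J)$ and $\E H'_J=\kappa$. By \eqref{moments} for $\Pi_j^\gamma$, we also have $\E[(H'_J)^2]\le3\kappa^2$.

Fix $\eta>0$ and put $p=\P(H'_J\le\eta\kappa)$ and $q=1-p$. Suppose $p>0$. By Lemma~\ref{lem:power} for the score $T_2$, the variable $(H'_J/(\eta\kappa))^{1/2}$ is stochastically at most $2\Gamma+1$, where $\P(\Gamma\ge h)=q^h$ for integers $h\ge0$. Hence
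\[
\frac1\eta\le\E(2\Gamma+1)^2=\frac{1+6q+q^2}{p^2}\le\frac8{p^2},
\]
that is, $p\le\sqrt{8\eta}$. If $\widehat H\le\varepsilon\kappa$, at least half of the control windows have $H'_J\le2\varepsilon\kappa$. By Markov's inequality this has probability at most $2\sqrt{16\varepsilon}=8\sqrt\varepsilon$.

For the last assertion, let $Y_g$ be the average of the $H'_J$ on chromosome $g$. These variables are independent and nonnegative, with mean $\kappa$ and second moment at most $3\kappa^2$. From $e^{-z}\le1-z+z^2/2$ for $z\ge0$, we get $\E e^{-sY_g}\le\exp(-s\kappa+3s^2\kappa^2/2)$ for $s\ge0$. Markov's inequality with $s=(1-\varepsilon)/(3\kappa)$ gives $\P(\sum_gY_g\le G\varepsilon\kappa)\le\exp\{-G(1-\varepsilon)^2/6\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sweep}]
By (a), the IBD partition of each scanned window on chromosomes $2,\dots,G$ has the neutral law of $\Pi_j^\gamma$. Let $X$ be its largest class frequency. Since $X^2$ is at most the homozygosity, \eqref{moments} gives $\E\cosh(sX)\le\E\cosh(s\bar Z)=e^{s^2\kappa_\gamma/2}$. Hence $\P(X\ge y)\le2e^{-y^2/(2\kappa_\gamma)}$. Take $y^2=2\kappa_\gamma\log(2W/\alpha)$. With probability at least $1-\alpha$, the threshold for chromosome $1$ is then at most $2n(2k-1)y<n\varphi$.

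By (b), each descendant in (c) is separated from the common ancestor by a recombination in $I$ with probability at most $\tau(1-e^{-\gamma})\le\gamma\tau$. By Markov's inequality, with probability at least $1-2\gamma\tau$, at least half of these descendants remain in one class of $\Pi^\circ(I)$. In that case $S_1\ge n\varphi$, and the result follows.
\end{proof}

\end{document}
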